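\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,textcomp}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cent}{\mbox{\textcent}}
\newcommand{\dollar}{\$}
\newcommand{\U}{\mathsf{U}}
\newcommand{\QR}{1QFA$^{\circlearrowleft}$}
\newcommand{\PR}{1PFA$^{\circlearrowleft}$}

\title{A short proof of the succinctness of two-way\\
probabilistic and quantum finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yakary{\i}lmaz and Say exhibited three infinite families of regular languages
that two-way quantum finite automata of constant size recognize with any
desired error bound, while one-way probabilistic, one-way quantum, and two-way
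nondeterministic automata need unboundedly many states. For one of the
families, two-way probabilistic automata suffice. We give a shorter,
self-contained proof. The first family is recognized by a machine that guesses
where the input ends. The other two are recognized by one and the same
five-state machine, which tests the equation $z^{|w|}=z^m$. All the original
bounds on size, error and runtime are met, and several are improved.
\end{abstract}

%-----------------------------------------------------------------------------%
\section{Introduction}
%-----------------------------------------------------------------------------%

One-way probabilistic and quantum finite automata (1PFA's and 1QFA's) can be
much smaller than deterministic ones \cite{AF98}, but once the error bound is
fixed, a given number of states accommodates only finitely many languages
\cite{Ra63,FOM09}. Two-way quantum automata (2QFA's) were introduced by Kondacs
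and Watrous \cite{KW97}, and a mixed-state variant with a classical head, the
2QCFA, by Ambainis and Watrous \cite{AW02}. Yakary{\i}lmaz and Say \cite{YS10}
proved that 2QFA's with mixed states, and even two-way probabilistic automata
(2PFA's), escape this limitation. They used the one-way quantum automaton with
restart (\QR), whose only leftward move is to begin the computation afresh.
Their main result is that three families $A_m$, $B_m$ and $C_m$, defined in
Section~\ref{sec:main}, have \QR's whose size depends neither on $m$ nor on the
error bound $\epsilon$. The same holds for 2PFA's in the case of $A_m$. In
contrast, 1PFA's, 1QFA's and two-way nondeterministic automata (2NFA's) for
these families must grow with $m$.

The proof in \cite{YS10} has a separate machine for each family. Those for
$B_m$ and $C_m$ are obtained in stages: one builds a one-way automaton for the
complement, estimates its gap function, applies a conversion lemma that adds
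three states, and complements again. Zheng, Gruska and Qiu \cite{ZGQ13} later
gave single-qubit 2QCFA's for these two problems, with runtimes
$O(\frac1\epsilon m^2|w|)$ and $O(\frac1\epsilon m^2|w|^4)$ on input $w$. They
too treat the problems separately, as does Yakary{\i}lmaz \cite{Ya21} in the
setting of affine automata.

In this paper, we observe that $B_m$ and $C_m$ are the same problem. Each has
the form $\{w \mid z^{|w|}=z^m\}$, where $z$ is a root of unity in the first
case and a real number in the second. One directly specified machine then
replaces both constructions, along with the conversion lemma and the
complementations. For $A_m$, we let the machine guess the last letter instead of
tracking it. No two computational paths ever meet, so unitarity is evident, and
one calculation serves for the quantum and the classical machine. The lower
bounds are proved directly, and no outside theorem about automata is used. The
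resulting \QR's compare with the original ones as follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & & \multicolumn{2}{c|}{\cite{YS10}} & \multicolumn{2}{c|}{This paper}\\
Family & Error & States & Expected runtime & States & Expected runtime\\
\hline
$A_m$ & two-sided & 6 & $O(\epsilon^{-2m-5}|w|)$
                  & 6 & $O(\epsilon^{-2m-1}|w|)$\\
$B_m$ & one-sided & 7 & $O(\frac1\epsilon\sin^{-2}(\frac\pi m)|w|)$
                  & 5 & $O(\frac1\epsilon\sin^{-2}(\frac\pi m)|w|)$\\
$C_m$ & one-sided & 7 & $O(\frac1\epsilon 2^m|w|)$
                  & 5 & $O(\frac1\epsilon m^2|w|)$\\
\hline
\end{tabular}
\end{center}

\noindent
The constants hidden in this table are absolute. (The runtime for $A_m$ is
written as $O(\epsilon^{-2m}|w|)$ in \cite{YS10}, with a factor $\epsilon^{-5}$
absorbed in the constant: on long inputs, that machine halts with probability
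about $\epsilon^{2m+5}$ per round. Our bound has the same form, with only
$\epsilon^{-1}$ absorbed.)

Several ingredients are inherited. Weighing a test against a small competing
probability of halting is the method of \cite{AW02,YS10}. From \cite{YS10} we
also take the geometric damping used for $A_m$, the squaring of amplitudes to
obtain a classical machine, and the subtraction of two amplitudes, which is
applied there to $C_m$ with $z=1/\sqrt2$. When $z$ is a root of unity, our test
is the rotation of Ambainis and Freivalds \cite{AF98}, up to a phase and a
change of basis. The counting argument for two-way machines is that of
\cite{YS10}. The packing argument for one-way machines is Rabin's \cite{Ra63};
see \cite{LQZ12} for its use with density matrices.

Section~\ref{sec:prelim} fixes the models, Section~\ref{sec:main} gives the
proof, and Section~\ref{sec:end} notes that five states are optimal.

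%-----------------------------------------------------------------------------%
\section{Preliminaries}\label{sec:prelim}
%-----------------------------------------------------------------------------%

\subsection{Definitions}

Let $\Sigma$ be a finite alphabet containing the letter $a$. An input
$w\in\Sigma^*$ is presented as $\cent w\dollar$. Throughout, $m$ is a positive
integer and $0<\epsilon<\frac12$. A machine recognizes a language with
\emph{error bound} $\epsilon$ if it gives the correct answer on every input
with probability at least $1-\epsilon$. The error is \emph{one-sided} if,
moreover, members are accepted with probability 1.

A \QR\ \cite{YS10} has a finite set $Q$ of states, partitioned into nonhalting,
accepting, rejecting and restarting states, and a unitary operator $\U_\sigma$
on $\ell_2(Q)$ for each tape symbol $\sigma$. It starts on $\cent$ in a
nonhalting state $\ket{q_0}$. In one step, it applies the operator of the
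scanned symbol, and measures which of the four kinds of state it is in.
Accordingly, it moves right, accepts, rejects, or returns to $\cent$ and
$\ket{q_0}$. The step on $\dollar$ must leave no amplitude on nonhalting
states. A \PR\ is defined likewise, with stochastic matrices.

As usual, we follow the nonhalting part of the superposition without
normalizing it, so that squared moduli of amplitudes are unconditional
probabilities. To specify $\U_\sigma$, it is enough to give orthonormal images
for the nonhalting states in which $\sigma$ can be read, since any such
assignment extends to a unitary operator.

For lower bounds we allow the general $k$-state 1QFA. It holds a $k\times k$
density matrix, applies a quantum channel for each successive tape symbol, and
then measures. Thus it accepts $uv$ with probability
\begin{equation}\label{eq:oneway}
  \operatorname{tr}(E_v\,\rho_u),
\end{equation}
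where $\rho_u$ is the density matrix after $\cent u$, and $E_v$ is a Hermitian
matrix with eigenvalues in $[0,1]$ that does not depend on $u$. A 1PFA is the
diagonal case. One-way models that may halt early are included by making their
halting states absorbing.

\subsection{Basic facts}\label{sec:facts}

The computation of a machine with restart consists of \emph{rounds}, each
ending when the machine halts or restarts. For a given input $w$, let $p_{acc}$
and $p_{rej}$ be the probabilities that a round accepts and rejects.

\begin{lemma}\label{lem:rounds}
Suppose that $p=p_{acc}+p_{rej}>0$. Then the expected runtime is at most
$(|w|+2)/p$. If a round gives the wrong answer with at most $\epsilon$ times the
probability of the right one, then the machine is correct with probability at
least $1-\epsilon$. If $p_{rej}=0$, it accepts with probability $1$.
\end{lemma}

\begin{proof}
Rounds are independent and identically distributed, and each has at most
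$|w|+2$ steps. Hence the machine halts after $1/p$ rounds on average, accepting
with probability $p_{acc}/p$ and rejecting with probability $p_{rej}/p$. All
three claims follow.
\end{proof}

A \QR\ is by definition a special case of the mixed-state 2QFA (with reset) of
\cite{YS10}. In the other two-way models, a restart is carried out by walking
back. If the restarting states of a \PR\ move left until they see $\cent$, and
there behave like $q_0$, we get a 2PFA with the same states, the same answer
probabilities, and at most twice the runtime. A 2QCFA of constant size imitates
our quantum machines in the same way, with constant slowdown: it observes which
restarting state was entered, swaps that state with $q_0$, and walks back.

%-----------------------------------------------------------------------------%
\section{Conciseness of quantum and probabilistic automata with restart}
\label{sec:main}
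%-----------------------------------------------------------------------------%

In both machines of this section, $q_0$ and $q_1$ are nonhalting, $A$ accepts,
$R$ rejects, and the remaining states ($I$, and $J$ if present) restart.

\begin{definition}
$A_m=\{ua \mid u\in\Sigma^*,\ |u|\le m\}$.
\end{definition}

This family comes from \cite{ANTV02}. Our machine waits in $q_0$, losing
amplitude on every letter, and enters $q_1$ to guess that the $a$ just read was
the last letter. A wrong guess causes a restart.

\begin{theorem}\label{thm:A}
$A_m$ is recognized with error bound $\epsilon$ by a 6-state \QR, and by a
6-state \PR, in expected time at most $2\epsilon^{-2m-1}(|w|+2)$. Consequently,
it is also recognized with error bound $\epsilon$ by a 6-state 2PFA.
\end{theorem}

\begin{proof}
Put $s=\sqrt{1-\epsilon^2}$, $\delta=s^2\epsilon^{2m+1}$ and $N=1+\delta$. With
$b$ standing for any letter other than $a$, let
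\begin{align*}
\U_{\cent}\ket{q_0}&=\tfrac1{\sqrt N}\bigl(\ket{q_0}+\sqrt\delta\,\ket R\bigr),\\
\U_a\ket{q_0}&=\epsilon\ket{q_0}+s\ket{q_1}, & \U_a\ket{q_1}&=\ket I,\\
\U_b\ket{q_0}&=\epsilon\ket{q_0}+s\ket J,    & \U_b\ket{q_1}&=\ket I,\\
\U_{\dollar}\ket{q_0}&=\ket I,               & \U_{\dollar}\ket{q_1}&=\ket A.
\end{align*}
The images in each line are unit vectors with disjoint supports, so this is a
\QR. Squaring the displayed amplitudes gives a \PR. At most one path of a round
leads to each of $A$ and $R$, so the following calculation applies to both.

Rejection occurs only on $\cent$, and $p_{rej}=\delta/N$. The only way to accept
is to stay in $q_0$ until the last letter and enter $q_1$ on it. Hence
$p_{acc}=0$ unless $w=ua$, in which case $p_{acc}=s^2\epsilon^{2|u|}/N$ and
\[
  \frac{p_{acc}}{p_{rej}}=\epsilon^{2(|u|-m)-1}.
\]
This is at least $1/\epsilon$ if $|u|\le m$, and at most $\epsilon$ otherwise.
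Since $1/p_{rej}=1+1/\delta\le2\epsilon^{-2m-1}$, Lemma~\ref{lem:rounds}
completes the proof.
\end{proof}

\begin{definition}
$B_m=\{a^n \mid n\ge0,\ m \text{ divides } n\}$, over the alphabet $\{a\}$, and
$C_m=\{w\in\Sigma^* \mid |w|=m\}$.
\end{definition}

Both families are instances of the next theorem.

\begin{theorem}\label{thm:power}
Let $z\in\mathbb C$ with $|z|\le1$, and let $g\in(0,2]$ be such that, for every
integer $n\ge0$, either $z^n=z^m$ or $|z^n-z^m|\ge g$. Then a 5-state \QR\
recognizes $\{w\in\Sigma^* \mid z^{|w|}=z^m\}$ with one-sided error bound
$\epsilon$, in expected time at most $6(|w|+2)/(\epsilon g^2)$.
\end{theorem}

\begin{proof}
Put $\delta=\epsilon g^2/2$ and $N=1+|z|^{2m}+\delta\le3$. For every
$\sigma\in\Sigma$, let
\begin{align*}
\U_{\cent}\ket{q_0}&=\tfrac1{\sqrt N}
   \bigl(\ket{q_0}+z^m\ket{q_1}+\sqrt\delta\,\ket A\bigr),\\
\U_\sigma\ket{q_0}&=z\ket{q_0}+\sqrt{1-|z|^2}\,\ket I,
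   & \U_\sigma\ket{q_1}&=\ket{q_1},\\
\U_{\dollar}\ket{q_0}&=\tfrac1{\sqrt2}\bigl(\ket I+\ket R\bigr),
   & \U_{\dollar}\ket{q_1}&=\tfrac1{\sqrt2}\bigl(\ket I-\ket R\bigr).
\end{align*}
The images in each line are orthonormal. Acceptance occurs only on $\cent$.
Rejection occurs only on $\dollar$, which is reached with nonhalting part
$(z^{|w|}\ket{q_0}+z^m\ket{q_1})/\sqrt N$. Therefore
\[
  p_{acc}=\frac{\epsilon g^2}{2N},\qquad
  p_{rej}=\frac{|z^{|w|}-z^m|^2}{2N}.
\]
Members have $p_{rej}=0$, nonmembers have $p_{acc}\le\epsilon\,p_{rej}$, and
$p_{acc}\ge\epsilon g^2/6$ on every input. Apply Lemma~\ref{lem:rounds}.
\end{proof}

\begin{corollary}\label{cor:BC}
$B_m$ and $C_m$ are recognized by 5-state \QR's with one-sided error bound
$\epsilon$. The expected runtimes are
$O(\frac1\epsilon\sin^{-2}(\frac\pi m)|w|)$ (for $m\ge2$) and
$O(\frac1\epsilon m^2|w|)$, respectively.
\end{corollary}

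\begin{proof}
For $B_m$, take $z=e^{2\pi i/m}$. Then $|z^n-z^m|=2|\sin(\pi n/m)|$, which is
zero if $m$ divides $n$, and at least $g=2\sin(\pi/m)$ otherwise. (For the
trivial language $B_1$, take $g=1$.)

For $C_m$, take $z=m/(m+1)$. The powers of $z$ strictly decrease, by shrinking
steps, so the one nearest to $z^m$ is $z^{m+1}$. We can thus take
$g=z^m(1-z)>\frac1{e(m+1)}$.
\end{proof}

It remains to show that the competing models must grow.

\begin{theorem}\label{thm:lower}
Fix $\Sigma$, $\epsilon$ and $k$, and let $L_m$ be any one of the three
families. For only finitely many $m$ is $L_m$ recognized by a $k$-state
\begin{enumerate}
  \item 1PFA or 1QFA with error bound $\epsilon$,
  \item 2NFA, or
  \item 2PFA with one-sided error.
\end{enumerate}
So in each of these models the least size needed for $L_m$ tends to infinity
with $m$.
\end{theorem}

\begin{proof}
(1) By compactness, the $k\times k$ density matrices can be covered by finitely
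many sets, say $K=K(k,\epsilon)$, each of diameter less than $1-2\epsilon$ in
the trace norm. Suppose that a $k$-state machine recognizes $L_m$ for some
$m>K$. Then $\rho_{a^i}$ and $\rho_{a^j}$ lie in the same set for some
$0\le i<j<m$. Let $\ell=m+1$ for $A_m$, and $\ell=m$ for $B_m$ and $C_m$. In
each case $a^\ell\in L_m$ and $a^{\ell+j-i}\notin L_m$. Taking $v=a^{\ell-i}$
in (\ref{eq:oneway}) gives the contradiction
\[
  1-2\epsilon\le\operatorname{tr}\bigl(E_v(\rho_{a^i}-\rho_{a^j})\bigr)
  \le\|\rho_{a^i}-\rho_{a^j}\|_1<1-2\epsilon .
\]

(2) The languages $L_m$ are pairwise distinct, and a fixed alphabet admits only
finitely many $k$-state 2NFA's.

(3) Such a 2PFA has a rejecting path of positive probability exactly on the
nonmembers. Its transitions of positive probability, with its rejecting states
taken as final, therefore form a $k$-state 2NFA for the complement of $L_m$.
These complements are also pairwise distinct, so the count in (2) applies.
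\end{proof}

Theorem~\ref{thm:A}, Corollary~\ref{cor:BC} and Theorem~\ref{thm:lower} together
give the succinctness result of \cite[Section~4]{YS10}, including its statement
that one-sided 2PFA's cannot match the quantum machines for $B_m$ and $C_m$.

%-----------------------------------------------------------------------------%
\section{Concluding remarks}\label{sec:end}
%-----------------------------------------------------------------------------%

For fixed $\epsilon$ and all large $m$, the five states of
Corollary~\ref{cor:BC} are necessary. A \QR\ for either language needs $q_0$,
an accepting state and a rejecting state. Suppose that it has at most one more.
If it has no restarting state, it is a 1QFA. Otherwise $q_0$ is its only
nonhalting state, so it begins every step in $\ket{q_0}$, up to a phase. It then
behaves as a \PR, and yields a 4-state 2PFA with one-sided error.
Theorem~\ref{thm:lower} excludes both possibilities.

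We have not addressed the corresponding questions about time:
\begin{enumerate}
  \item Can \QR's of constant size recognize $C_m$ with a fixed error bound in
        expected time $o(m^2)\cdot|w|$?
  \item Must their expected runtime for $A_m$ be exponential in $m$?
\end{enumerate}

\end{document}
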